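\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem 4.4}
\newtheorem*{thmB}{Theorem 5.2}
\newtheorem*{thmC}{Theorem 3.4}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Universal minimal flows]{Samuel compactifications and the topological type of universal minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal minimal flow, Samuel compactification, locally compact group, uniform homeomorphism, quasi-isometry}
\subjclass{Primary: 37B05, 54D35; Secondary: 22D05, 54E15}

\begin{abstract}
The underlying space of the universal minimal flow $M(G)$ of a second countable locally compact group $G$ is shown to determine $G$ up to a uniform homeomorphism. For almost connected locally compact groups we obtain a classification: $M(G)$ and $M(H)$ are homeomorphic if and only if $G$ and $H$ are uniformly homeomorphic. In particular, for connected $G$ the topology of $M(G)$ determines the quasi-isometry class of $G$, and continuum many topological types occur among three-dimensional Lie groups. We also prove that if a connected Lie group $G$ has a normal maximal compact subgroup $K$, then $M(G)$ is homeomorphic to $K\times M(G/K)$ only when $G$ is the direct product of $K$ and $G/K$.
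\end{abstract}

\maketitle

\section{Introduction}

Every topological group $G$ has a universal minimal flow $M(G)$. If $G$ is locally compact and not compact, this is a non-metrizable compactum lying in the corona $S(G)\setminus G$ of the Samuel compactification of $G$. Two problems about its underlying space are the subject of this paper.

\begin{itemize}
\item[(A)] For which locally compact groups $G$ and $H$ are the spaces $M(G)$ and $M(H)$ homeomorphic?
\item[(B)] For which compact normal subgroups $K$ of $G$ is the space $M(G)$ homeomorphic to $K\times M(G/K)$?
\end{itemize}

For countably infinite discrete groups the answer to (A) is ``always''. By results of Balcar--B\l aszczyk \cite{BB}, Balcar--Fran\v{e}k \cite{BF}, Turek \cite{T1} and Glasner--Tsankov--Weiss--Zucker \cite{GTWZ}, the space $M(G)$ is then the Gleason cover of the Cantor cube of weight continuum. Barto\v{s}ov\'a \cite{Bar} took up the problem for non-discrete groups, and settled it for totally disconnected locally compact Polish groups which have a compact open normal subgroup. Among connected groups, $M(\mathbb R)$ and $M(\mathbb R^n)$ were described as suspensions of $M(\mathbb Z)$ and $M(\mathbb Z^n)$ by Turek \cite{T2} and Vishnubhotla \cite{Vi}. The Boolean methods which work in the discrete case see only the Gleason cover of $M(G)$, and for every non-trivial connected Lie group this is again the Gleason cover of a Cantor cube (a theorem of Bandlow; see the introduction to \cite{Bar}). We know of no earlier result which separates, say, $M(\mathbb R^3)$ from the universal minimal flow of the Heisenberg group.

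It turns out that the invariant which answers (A) is the right uniform structure of the group. Recall that $G$ is almost connected if its quotient by the identity component $G_0$ is compact.

\begin{thmA}
Let $G$ and $H$ be locally compact groups.
\begin{itemize}
\item[(i)] If $G$ and $H$ are almost connected, then $M(G)$ and $M(H)$ are homeomorphic if and only if $G$ and $H$ are uniformly homeomorphic.
\item[(ii)] If $G$ and $H$ are second countable and $M(G)$ is homeomorphic to $M(H)$, then $G$ and $H$ are uniformly homeomorphic.
\end{itemize}
\end{thmA}

This settles (A) for almost connected groups. We do not prove the converse of (ii) in general; for countable discrete groups it is the theorem quoted above.

Connected groups thus behave quite differently from discrete ones. The space $M(G)$, with the action forgotten, determines $G$ up to quasi-isometry, and it determines a center-free semisimple group without compact factors up to isomorphism (Corollary \ref{C:qi}). On the other hand, $M(SL_2(\mathbb R))$ is homeomorphic to the universal minimal flow of a solvable group (Corollary \ref{C:iwasawa}).

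As for (B), Barto\v{s}ov\'a \cite{Bar} proved that the product formula holds whenever $G\to G/K$ has a uniformly continuous section. In \cite[Section 6]{Bar} she asks how far the hypotheses of her product theorems can be relaxed. For compact $G$ we have $M(G)=G$, and the formula can fail simply because $G$ is not homeomorphic to $K\times G/K$. Our second result treats a case in which no such obstruction is present.

\begin{thmB}
Let $G$ be a connected Lie group whose maximal compact subgroup $K$ is normal. Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $M(G)$ is homeomorphic to $K\times M(G/K)$;
\item[(b)] $G$ is isomorphic, as a topological group, to $K\times G/K$.
\end{itemize}
\end{thmB}

Here a continuous section always exists, so ``uniformly continuous'' cannot be replaced by ``continuous'' in Barto\v{s}ov\'a's theorem.

Both results rest on the fact that an arbitrary continuous map into a Samuel compactification respects orbits, in a uniform way.

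\begin{thmC}
Let $G$ and $H$ be locally compact groups, $X$ a $G$-flow and $\Phi\colon X\to S(H)$ a continuous map. For every neighborhood $V$ of the identity in $H$ there is a neighborhood $U$ of the identity in $G$ such that $\Phi(Ux)\subset V\Phi(x)$ for all $x\in X$.
\end{thmC}

The closest earlier statement is due to Ben Yaacov, Melleray and Tsankov \cite[Theorem 2.3]{BMT}: a convergent sequence in the Samuel compactification of a metric space converges with respect to the canonical extension of the metric. We need a version of this for pairs of sequences which need not converge (Proposition \ref{P:pairs}). That a complete metric space can be recovered from its whole Samuel compactification is classical (see \cite{Ef}, \cite{Wo}), but there the space is present as a dense subset, whereas $M(G)$ misses $G$ unless $G$ is compact. A link between continuous orbit equivalence and quasi-isometry of finitely generated groups was found in \cite{MST} and \cite{Li}. In those papers preservation of orbits is a hypothesis, and here it is a conclusion.

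Section \ref{S:pre} collects the facts we use. In Section \ref{S:maps} we study sequences in $S(H)$ and prove Theorem \ref{T:local}. Problem (A) is treated in Section \ref{S:class}, and problem (B) in Section \ref{S:compact}.

\section{Preliminaries}\label{S:pre}

All spaces are Hausdorff. A group $G$ always carries its right uniformity, whose basic entourages are the sets $\{(g,ug)\colon g\in G,\ u\in U\}$, where $U$ is a neighborhood of the identity $e$. Thus $f\colon G\to H$ is uniformly continuous if for every neighborhood $V$ of $e$ in $H$ there is a neighborhood $U$ of $e$ in $G$ with $f(Ug)\subset Vf(g)$ for all $g\in G$. We write $G\approx H$ if $G$ and $H$ are uniformly homeomorphic. A compact space carries its unique uniformity, and a product carries the product uniformity.

A $G$-flow is a compact space with a continuous left action of $G$. The Samuel compactification $S(G)$ is the spectrum of the algebra of bounded uniformly continuous functions on $G$. It is a $G$-flow containing $G$ as a dense orbit. The following facts about a locally compact group $G$ are known.

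\begin{itemize}
\item[(F1)] If $E,E'\subset G$ and $UE\cap E'=\emptyset$ for some neighborhood $U$ of $e$, then $E$ and $E'$ are separated by a bounded uniformly continuous function. Hence their closures in $S(G)$ are disjoint.
\item[(F2)] The action of $G$ on $S(G)$ is free (Veech \cite{Ve}).
\item[(F3)] Every minimal subflow of $S(G)$ is isomorphic to $M(G)$, and every equivariant map $M(G)\to M(G)$ is a homeomorphism (Ellis; see \cite[Section 2]{JZ}). If $G$ is compact, then $M(G)=G$. Otherwise $M(G)$ is not metrizable \cite{KPT}.
\item[(F4)] If $N$ is a closed normal subgroup, $G/N$ is compact and $G\to G/N$ has a continuous section, then $M(G)$ is homeomorphic to $G/N\times M(N)$ \cite[Section 4]{Bar}. In particular, $M(K\times G)$ is homeomorphic to $K\times M(G)$ for every compact group $K$.
\item[(F5)] If $G$ is almost connected, then $G\to G/G_0$ has a continuous section (Mostert \cite{Mo}).
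\end{itemize}

The first lemma is known and is trivial for metrizable groups. We include the proof.

\begin{lem}\label{L:sequence}
Let $O$ be an open subset of a locally compact group $G$. If $e\in\cl O$, then some sequence in $O$ converges to $e$.
\end{lem}

\begin{proof}
The space $G$ is homeomorphic to a product of a Euclidean space, a compact group and a discrete space \cite{CM}. Compact groups are dyadic by the Ivanovski\u{\i}--Kuz'minov theorem (see \cite{AT}). Hence there is a continuous map $\pi$ of a Cantor cube $\{0,1\}^T$ onto a neighborhood of $e$. Put $O'=\pi^{-1}(O)$. By compactness, $e=\pi(t)$ for some $t\in\cl O'$.

A maximal disjoint family of basic clopen subsets of $O'$ is countable. Its union $O''$ is dense in $O'$ and depends on a countable set $T_0\subset T$ of coordinates. Since $t\in\cl O''$, there are points $t_n\in O''$ which agree with $t$ outside $T_0$ and converge to $t$. The sequence $\pi(t_n)$ is as required.
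\end{proof}

\begin{lem}\label{L:product}
Let $B$ be a closed subgroup and $C$ a compact subset of a locally compact group $G$. If the multiplication map $C\times B\to G$ is a bijection, then it is a uniform homeomorphism.
\end{lem}

\begin{proof}
The map is proper, hence a homeomorphism. For $c,c'\in C$ and $b,v\in B$ we have
\[ c'(vb)=(c'c^{-1})(cvc^{-1})(cb). \]
Since $C$ is compact, the first two factors are uniformly close to $e$ when $c'$ is close to $c$ and $v$ is close to $e$. So the map is uniformly continuous.

Let $(\alpha,\beta)\colon G\to C\times B$ be the inverse map. If $g=cb$ and $u\in G$, then $\alpha(ug)=\alpha(uc)$ and $\beta(ug)=\beta(uc)\beta(g)$. As $u\to e$, we have $\alpha(uc)\to c$ and $\beta(uc)\to e$ uniformly in $c\in C$. So the inverse is uniformly continuous as well.
\end{proof}

\begin{lem}\label{L:components}
For a locally compact group $G$, the space of connected components of $M(G)$ is homeomorphic to $M(G/G_0)$.
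\end{lem}

\begin{proof}
Put $D=G/G_0$ and let $Z$ be the space of components. It is the spectrum of the invariant subalgebra of $C(M(G))$ generated by the idempotents, and so it is a minimal $G$-flow. Orbits of $G_0$ are connected, so $Z$ is a $D$-flow, and there is an equivariant surjection $p\colon M(D)\to Z$.

The group $D$ has a base at $e$ consisting of open subgroups. Hence every bounded uniformly continuous function on $D$ is a uniform limit of such functions with finite range, and $S(D)$ is zero-dimensional. Therefore an equivariant map $M(G)\to M(D)$ factors through an equivariant map $q\colon Z\to M(D)$. By (F3), $q\circ p$ is a homeomorphism. Thus $p$ is injective.
\end{proof}

\section{Maps into Samuel compactifications}\label{S:maps}

Throughout this section $H$ is a locally compact group, and closures are taken in $S(H)$. By a \emph{standard neighborhood} we mean a compact symmetric neighborhood of $e$ in $H$. If $W$ is one and $F\subset S(H)$ is closed, then $WF$ is closed. Note also that $WA\cap B=\emptyset$ is equivalent to $A\cap WB=\emptyset$.

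\subsection{Separation of sequences}

The proof of the first lemma is modeled on the classical argument for countable subsets of $F$-spaces \cite{GJ}.

\begin{lem}\label{L:countable}
Let $U$ be a standard neighborhood and let $A,B\subset S(H)$ be non-empty countable sets such that $A\cap U^2\cl B=\emptyset$ and $B\cap U^2\cl A=\emptyset$. Then $U\cl A\cap\cl B=\emptyset$.
\end{lem}

\begin{proof}
Write $A=\{a_n\colon n\in\omega\}$ and $B=\{b_n\colon n\in\omega\}$. Choose open sets $O_n\ni a_n$ and $O'_n\ni b_n$ such that $\cl O_n\cap U^2\cl B=\emptyset$ and $\cl O'_n\cap U^2\cl A=\emptyset$. Put
\[ P_n=O_n\setminus\bigcup_{m\le n}U^2\cl O'_m,\qquad
   P'_n=O'_n\setminus\bigcup_{m\le n}U^2\cl O_m . \]
These sets are open, $a_n\in P_n$ and $b_n\in P'_n$. Moreover, $U^2P_n\cap P'_m=\emptyset$ for all $n$ and $m$. This follows from the definition of $P_n$ if $m\le n$, and from that of $P'_m$ if $m\ge n$.

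Let $E=H\cap\bigcup_nP_n$ and $E'=H\cap\bigcup_nP'_n$. Then $U(UE)\cap E'=\emptyset$, so $\cl(UE)\cap\cl E'=\emptyset$ by (F1). Since $H$ is dense in $S(H)$, we have $A\subset\cl E$ and $B\subset\cl E'$. Hence $U\cl A\subset\cl(UE)$ and $\cl B\subset\cl E'$.
\end{proof}

\begin{lem}\label{L:avoid}
Let $W$ be a standard neighborhood, $y\in S(H)$, and $(z_n)$ a sequence in $S(H)\setminus W^5y$. Then the closure of some subsequence of $(z_n)$ is disjoint from $Wy$.
\end{lem}

\begin{proof}
Suppose not. Then every open set containing $Wy$ contains all but finitely many terms of the sequence. Consequently every cluster point of $(z_n)$ lies in $Wy$.

The compact set $W^4z_n$ is disjoint from $Wy$, and so it contains $z_m$ for only finitely many $m$. Passing to a subsequence, we may assume that $z_m\notin W^4z_n$ whenever $m\ne n$. Let $A$ consist of the terms with even indices and $B$ of those with odd indices. Then $\cl A\subset A\cup Wy$, so that
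\[ B\cap W^4\cl A\subset B\cap(W^4A\cup W^5y)=\emptyset . \]
In the same way $A\cap W^4\cl B=\emptyset$. Lemma \ref{L:countable}, with $U=W^2$, gives $W^2\cl A\cap\cl B=\emptyset$. This is impossible, because both $\cl A$ and $\cl B$ meet $Wy$.
\end{proof}

\begin{pro}\label{P:pairs}
Let $V$ be a neighborhood of $e$ in $H$, and let $(y_n)$ and $(y'_n)$ be sequences in $S(H)$ with $y'_n\notin Vy_n$ for every $n$. Then there is an infinite set $N\subset\omega$ such that
\[ \cl\{y_n\colon n\in N\}\cap\cl\{y'_n\colon n\in N\}=\emptyset . \]
\end{pro}

\begin{proof}
Choose a standard neighborhood $U$ with $U^{30}\subset V$. Put $W=U^2$ and $Z=W^5$, so that $Z^3\subset V$.

The first step is Efremovi\v{c}'s lemma \cite{Ef}. Color a pair $n<m$ according to which of the two relations $y'_m\in Zy_n$ and $y'_n\in Zy_m$ hold. By Ramsey's theorem there is an infinite homogeneous set $N_0$. Let $i<j<k$ belong to it. If the first relation holds on $N_0$, then
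\[ y'_j\in Zy_i\subset Z^2y'_k\subset Z^3y_j . \]
If the second one holds, then
\[ y'_j\in Zy_k\subset Z^2y'_i\subset Z^3y_j . \]
Both conclusions contradict $y'_j\notin Vy_j$. Therefore
\begin{equation}\label{E:apart}
y'_m\notin W^5y_n\quad\text{for all } m,n\in N_0 .
\end{equation}

Next we construct infinite sets $N_0\supset N_1\supset\dotsb$. Given $N_k$, let $n_k=\min N_k$. By \eqref{E:apart} and two applications of Lemma \ref{L:avoid}, there is an infinite set $N_{k+1}\subset N_k\setminus\{n_k\}$ such that
\[ Wy_{n_k}\cap\cl\{y'_m\colon m\in N_{k+1}\}=\emptyset,\qquad
   Wy'_{n_k}\cap\cl\{y_m\colon m\in N_{k+1}\}=\emptyset . \]
Put $N=\{n_k\colon k\in\omega\}$, $A=\{y_n\colon n\in N\}$ and $B=\{y'_n\colon n\in N\}$. For every $k$,
\[ \cl B\subset\{y'_{n_0},\dots,y'_{n_k}\}\cup\cl\{y'_m\colon m\in N_{k+1}\}, \]
and the set on the right is disjoint from $Wy_{n_k}$. Hence $A\cap U^2\cl B=\emptyset$. By symmetry $B\cap U^2\cl A=\emptyset$. Lemma \ref{L:countable} now shows that $\cl A\cap\cl B=\emptyset$.
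\end{proof}

\subsection{Preservation of orbits}

\begin{thm}\label{T:local}
Let $G$ and $H$ be locally compact groups, $X$ a $G$-flow and $\Phi\colon X\to S(H)$ a continuous map. For every neighborhood $V$ of the identity in $H$ there is a neighborhood $U$ of the identity in $G$ such that $\Phi(Ux)\subset V\Phi(x)$ for all $x\in X$.
\end{thm}

\begin{proof}
We may assume that $V$ is compact. Then $\{(y,vy)\colon y\in S(H),\ v\in V\}$ is closed in $S(H)\times S(H)$. Therefore the set
\[ O=\{g\in G\colon \Phi(gx)\notin V\Phi(x)\text{ for some }x\in X\} \]
is open in $G$. We have to show that $e\notin\cl O$.

Otherwise Lemma \ref{L:sequence} gives $g_n\in G$ and $x_n\in X$ such that $g_n\to e$ and $\Phi(g_nx_n)\notin V\Phi(x_n)$. By Proposition \ref{P:pairs}, there is an infinite set $N$ for which $\{\Phi(x_n)\colon n\in N\}$ and $\{\Phi(g_nx_n)\colon n\in N\}$ have disjoint closures. Let $x$ be the limit of $(x_n)$ along a free ultrafilter containing $N$. By continuity of the action, $g_nx_n$ tends to $x$ along the same ultrafilter. Thus $\Phi(x)$ belongs to both closures, a contradiction.
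\end{proof}

\begin{cor}\label{C:cocycle}
Under the assumptions of Theorem \ref{T:local}, there is a unique map $c\colon G_0\times X\to H_0$ such that
\[ \Phi(gx)=c(g,x)\Phi(x)\quad\text{for all } g\in G_0,\ x\in X . \]
This map is continuous, and $c(\cdot,x)\colon G_0\to H_0$ is uniformly continuous for every $x\in X$.
\end{cor}

\begin{proof}
Fix a standard neighborhood $V$ in $H$. Let $U$ be a compact symmetric neighborhood supplied by Theorem \ref{T:local}, and let $L$ be the open subgroup generated by $U$. Then $G_0\subset L$, and $\Phi(Lx)\subset H\Phi(x)$ for every $x$. By (F2), the equation $\Phi(gx)=c(g,x)\Phi(x)$ defines a unique map $c\colon L\times X\to H$, and
\begin{equation}\label{E:cocycle}
c(g'g,x)=c(g',gx)\,c(g,x).
\end{equation}

The restriction of $c$ to $U\times X$ has closed graph and takes values in the compact set $V$. So it is continuous. By \eqref{E:cocycle}, $c(g,\cdot)$ is continuous for each $g\in L$. Applying \eqref{E:cocycle} once more, we see that $c$ is continuous on $Ug\times X$ for each $g\in L$, and hence on $L\times X$. Since $c(e,x)=e$, it maps $G_0\times X$ into $H_0$.

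Finally, let $V'$ be any neighborhood of $e$ in $H$. Theorem \ref{T:local} and (F2) give a neighborhood $U'\subset U$ with $c(U'\times X)\subset V'$. By \eqref{E:cocycle}, $c(ug,x)\in V'c(g,x)$ for all $u\in U'$ and $g\in L$.
\end{proof}

\section{Topological classification}\label{S:class}

We start with a statement which holds for all locally compact groups.

\begin{pro}\label{P:orbit}
Let $G$ and $H$ be locally compact groups, and let $X\subset S(G)$ and $Y\subset S(H)$ be non-empty closed invariant sets. If $\Phi\colon X\to Y$ is a homeomorphism, then $\Phi(G_0x)=H_0\Phi(x)$ for every $x\in X$, and $G_0\approx H_0$.
\end{pro}

\begin{proof}
Let $c\colon G_0\times X\to H_0$ and $c'\colon H_0\times Y\to G_0$ be the maps which Corollary \ref{C:cocycle} associates with $\Phi$ and $\Phi^{-1}$. Fix $x\in X$ and put $\varphi=c(\cdot,x)$ and $\psi=c'(\cdot,\Phi(x))$. For $g\in G_0$ we have
\[ gx=\Phi^{-1}\bigl(\varphi(g)\Phi(x)\bigr)=\psi(\varphi(g))\,x . \]
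By (F2), $\psi\circ\varphi$ is the identity. By symmetry, so is $\varphi\circ\psi$. Both maps are uniformly continuous, and both assertions follow.
\end{proof}

\begin{thm}\label{T:connected}
For connected locally compact groups $G$ and $H$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $M(G)$ and $M(H)$ are homeomorphic;
\item[(b)] some non-empty closed invariant subset of $S(G)$ is homeomorphic to a closed invariant subset of $S(H)$;
\item[(c)] $G\approx H$.
\end{itemize}
\end{thm}

\begin{proof}
Implication (a) $\Longrightarrow$ (b) follows from (F3), and (b) $\Longrightarrow$ (c) from Proposition \ref{P:orbit}.

(c) $\Longrightarrow$ (a). A uniform homeomorphism $G\to H$ extends to a homeomorphism $\Phi\colon S(G)\to S(H)$. By Proposition \ref{P:orbit}, $\Phi$ carries every $G$-orbit onto an $H$-orbit. So a closed set is $G$-invariant exactly when its image is $H$-invariant. Hence $\Phi$ carries a minimal subflow onto a minimal subflow, and (F3) applies.
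\end{proof}

The corona $S(G)\setminus G$ is closed and invariant, and the map $\Phi$ in the last proof carries $G$ onto $H$. This gives the following statement.

\begin{cor}\label{C:corona}
Let $G$ and $H$ be connected, locally compact and non-compact. The coronas $S(G)\setminus G$ and $S(H)\setminus H$ are homeomorphic if and only if $G\approx H$.
\end{cor}

We now pass to disconnected groups.

\begin{thm}\label{T:main}
Let $G$ and $H$ be locally compact groups.
\begin{itemize}
\item[(i)] If $G$ and $H$ are almost connected, then $M(G)$ and $M(H)$ are homeomorphic if and only if $G$ and $H$ are uniformly homeomorphic.
\item[(ii)] If $G$ and $H$ are second countable and $M(G)$ is homeomorphic to $M(H)$, then $G$ and $H$ are uniformly homeomorphic.
\end{itemize}
\end{thm}

\begin{proof}
Put $D=G/G_0$ and $D'=H/H_0$. By van Dantzig's theorem $D$ has a compact open subgroup $C$. Let $L$ be its preimage in $G$, and let $I$ be the discrete set of right cosets of $L$. Choosing representatives of the cosets, we see that $G\approx I\times L$ and $D\approx I\times C$. The group $L$ is almost connected, so $L\approx C\times G_0$ by (F5) and Lemma \ref{L:product}. Thus $G\approx D\times G_0$, and likewise $H\approx D'\times H_0$.

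Suppose that $M(G)$ and $M(H)$ are homeomorphic. Then $G_0\approx H_0$ by Proposition \ref{P:orbit}, and $M(D)$ is homeomorphic to $M(D')$ by Lemma \ref{L:components}. To prove (ii) and the ``only if'' part of (i), it remains to show that $D\approx D'$.

If $D$ and $D'$ are compact, then $D=M(D)$ is homeomorphic, hence uniformly homeomorphic, to $D'=M(D')$. This covers case (i). In case (ii), (F3) shows that $D$ is compact exactly when $M(D)$ is metrizable, and similarly for $D'$. So we may assume that neither group is compact. Then $I$ is countably infinite. Hence $D\approx\omega$ if $D$ is discrete, and $D\approx\omega\times\{0,1\}^\omega$ otherwise. The same holds for $D'$.

Suppose that $D'$ is discrete. Apply Theorem \ref{T:local}, with $V=\{e\}$, to a homeomorphism $M(D)\to M(D')\subset S(D')$. We find that some neighborhood of $e$ in $D$ acts trivially on $M(D)$. By (F2), $D$ is discrete. By symmetry, $D$ is discrete if and only if $D'$ is. Thus $D\approx D'$.

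For the ``if'' part of (i), let $f\colon G\to H$ be a uniform homeomorphism. Composing with a right translation, we may assume that $f(e)=e$. Then $f(G_0)=H_0$, and $f$ induces a homeomorphism between the spaces of components $D$ and $D'$. By Theorem \ref{T:connected}, $M(G_0)$ is homeomorphic to $M(H_0)$. By (F4) and (F5), the spaces $M(G)$ and $M(H)$ are homeomorphic to $D\times M(G_0)$ and $D'\times M(H_0)$, respectively.
\end{proof}

Through Theorem \ref{T:connected}, known results of coarse geometry become statements about the topology of universal minimal flows.

\begin{cor}\label{C:qi}
Let $G$ and $H$ be connected locally compact groups such that $M(G)$ and $M(H)$ are homeomorphic. Then $G$ and $H$ are homeomorphic and quasi-isometric. Consequently:
\begin{itemize}
\item[(i)] if $G$ and $H$ are simply connected nilpotent Lie groups, then their associated graded Lie algebras are isomorphic;
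\item[(ii)] if $G$ and $H$ are semisimple Lie groups with trivial center and no compact factors, then $G$ and $H$ are isomorphic;
\item[(iii)] the spaces $M(G_\lambda)$, $\lambda\ge1$, are pairwise non-homeomorphic, where $G_\lambda=\mathbb R^2\rtimes\mathbb R$ and $t\in\mathbb R$ acts by $\operatorname{diag}(e^t,e^{\lambda t})$.
\end{itemize}
\end{cor}

\begin{proof}
Let $f\colon G\to H$ be a uniform homeomorphism. Every compact symmetric neighborhood $U$ of $e$ generates $G$ and defines a word metric $d_U(g,g')=\min\{n\colon g'\in U^ng\}$. Any two such metrics are bi-Lipschitz equivalent. If $f(Ug)\subset Vf(g)$ for all $g$, then $d_V(f(g),f(g'))\le d_U(g,g')$. The same argument applies to $f^{-1}$, so $f$ is a quasi-isometry.

Statement (i) now follows from Pansu's theorem \cite{Pa1} that the graded Lie algebra is a quasi-isometry invariant. In (ii), each group is quasi-isometric to its symmetric space and is the identity component of the isometry group of that space. Quasi-isometric symmetric spaces of non-compact type become isometric after their irreducible factors are rescaled \cite{KL}. In (iii), the group $G_\lambda$ is hyperbolic, and the conformal dimension of its boundary, which is a quasi-isometry invariant, equals $1+\lambda$ \cite{Pa2}.
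\end{proof}

In particular, $M(\mathbb R^3)$ is not homeomorphic to the universal minimal flow of the Heisenberg group. In the other direction we have the following product formula, in which the compact subgroup need not be normal.

\begin{cor}\label{C:iwasawa}
Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple Lie group with finite center. Then $M(G)$ is homeomorphic to $M(K\times AN)$, and so to $K\times M(AN)$.
\end{cor}

\begin{proof}
By Lemma \ref{L:product}, $G\approx K\times AN$. Apply Theorem \ref{T:connected} and (F4).
\end{proof}

For $G=SL_2(\mathbb R)$ the group $K\times AN$ is solvable. So amenability of $G$ cannot be read off the space $M(G)$.

\section{Compact normal subgroups}\label{S:compact}

The following lemma is proved by the averaging method which underlies Schwartzman's asymptotic cycles \cite{Sch}.

\begin{lem}\label{L:average}
Let $R$ be a connected solvable Lie group, $T=\mathbb R^k/\mathbb Z^k$ a torus and $F\colon R\to T$ a uniformly continuous map. Then there is a continuous homomorphism $\chi\colon R\to T$ which induces the same map of fundamental groups as $F$.
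\end{lem}

\begin{proof}
Let $\widetilde R$ be the universal covering group, and identify $\pi_1(R)$ with a central subgroup of $\widetilde R$. Lift $F$ to a map $\widetilde F\colon\widetilde R\to\mathbb R^k$. Then $\widetilde F(zx)=\widetilde F(x)+F_*(z)$ for $z\in\pi_1(R)$. Put
\[ b(g,x)=\widetilde F(gx)-\widetilde F(x),\qquad g,x\in\widetilde R . \]
This depends only on $g$ and on the image of $x$ in $R$, and
\begin{equation}\label{E:additive}
b(gh,x)=b(g,hx)+b(h,x).
\end{equation}

Use the maximum norm on $\mathbb R^k$, and let $0<\varepsilon<1/2$. Since $F$ is uniformly continuous, there is a connected neighborhood $U$ of $e$ in $\widetilde R$ such that $b(u,x)$ is within $\varepsilon$ of $\mathbb Z^k$ for all $u\in U$ and all $x$. As $U$ is connected and $b(e,x)=0$, we have $\|b(u,x)\|\le\varepsilon$. Thus $b(u,\cdot)\to0$ uniformly as $u\to e$.

By \eqref{E:additive}, every function $b(g,\cdot)$ is bounded, and
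\[ b(g,ux)-b(g,x)=b(gug^{-1},gx)-b(u,x). \]
So $b(g,\cdot)$ is uniformly continuous on $R$.

The group $R$ is amenable. Let $m$ be a mean on its bounded uniformly continuous functions which is invariant under left translations. Applying it to each coordinate, put $\widetilde\chi(g)=m(b(g,\cdot))$. By \eqref{E:additive}, $\widetilde\chi\colon\widetilde R\to\mathbb R^k$ is a homomorphism. It is continuous because $\|\widetilde\chi\|\le\varepsilon$ on $U$. For $z\in\pi_1(R)$ the function $b(z,\cdot)$ is the constant $F_*(z)\in\mathbb Z^k$. Hence $\widetilde\chi$ descends to a homomorphism $\chi\colon R\to T$ with $\chi_*=F_*$.
\end{proof}

\begin{thm}\label{T:split}
Let $G$ be a connected Lie group whose maximal compact subgroup $K$ is normal. Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $M(G)$ is homeomorphic to $K\times M(G/K)$;
\item[(b)] $G$ is isomorphic, as a topological group, to $K\times G/K$.
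\end{itemize}
\end{thm}

\begin{proof}
Implication (b) $\Longrightarrow$ (a) is a case of (F4).

(a) $\Longrightarrow$ (b). By the Cartan--Iwasawa--Malcev theorem, $K$ is connected, $G/K$ is contractible, and the inclusion $K\subset G$ is a homotopy equivalence. By (F4) and Theorem \ref{T:connected}, there is a uniform homeomorphism $G\to K\times G/K$. Its first coordinate is a uniformly continuous homotopy equivalence $f\colon G\to K$.

Let $Z$ be the identity component of the center of $K$. It is a normal torus in the connected group $G$. So it is central in $G$ and lies in the radical $R$ of $G$. Let $q$ be the quotient map of $K$ onto the torus $T=K/[K,K]$. The inclusion $Z\subset K$ and the map $q$ induce isomorphisms on $\pi_1\otimes\mathbb Q$. Therefore so does $(q\circ f)|Z\colon Z\to T$.

Apply Lemma \ref{L:average} to $(q\circ f)|R$. We obtain a homomorphism $\chi\colon R\to T$ whose restriction to $Z$ is an isomorphism on $\pi_1\otimes\mathbb Q$. Denote Lie algebras by the corresponding German letters. The differential of $\chi$ is injective on $\mathfrak z$ and vanishes on $[\mathfrak r,\mathfrak r]$. Hence
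\[ \mathfrak z\cap[\mathfrak r,\mathfrak r]=0 . \]

Let $\mathfrak g=\mathfrak s\ltimes\mathfrak r$ be a Levi decomposition. Then $[\mathfrak g,\mathfrak g]\cap\mathfrak r=[\mathfrak s,\mathfrak r]+[\mathfrak r,\mathfrak r]$. The $\mathfrak s$-module $E=\mathfrak r/[\mathfrak r,\mathfrak r]$ is completely reducible, so $\mathfrak sE$ contains no non-zero invariant vector. The ideal $\mathfrak z$ embeds in $E$ and consists of invariant vectors. It follows that $\mathfrak z\cap[\mathfrak g,\mathfrak g]=0$. Choose a linear projection $p\colon\mathfrak g\to\mathfrak z$ which vanishes on $[\mathfrak g,\mathfrak g]$.

The algebra $\mathfrak k'=[\mathfrak k,\mathfrak k]$ is a semisimple ideal of $\mathfrak g$. So $\mathfrak g=\mathfrak k'\oplus\mathfrak c$, where $\mathfrak c$ is the centralizer of $\mathfrak k'$, and $\mathfrak z\subset\mathfrak c$. Thus $\mathfrak c\cap\ker p$ is an ideal complementary to $\mathfrak k=\mathfrak k'\oplus\mathfrak z$. It is isomorphic to the Lie algebra of $G/K$. Since $G/K$ is simply connected, the inclusion of this ideal integrates to a homomorphism $s\colon G/K\to G$ which is a section of the quotient map. The image of $s$ commutes with the connected group $K$. Therefore $(k,h)\mapsto k\,s(h)$ is an isomorphism of $K\times G/K$ onto $G$.
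\end{proof}

\begin{cor}\label{C:heisenberg}
Let $G$ be the quotient of the three-dimensional Heisenberg group by an infinite cyclic central subgroup, and let $K\cong S^1$ be the center of $G$. Then the map $G\to G/K=\mathbb R^2$ has a continuous section, and $G$ is both homeomorphic and quasi-isometric to $S^1\times\mathbb R^2$. Nevertheless $M(G)$ is not homeomorphic to $S^1\times M(\mathbb R^2)$.
\end{cor}

\begin{proof}
The group $G$ is a principal $K$-bundle over $\mathbb R^2$, and such a bundle is trivial. Since $K$ is compact, $G$ is quasi-isometric to $G/K$. As $G$ is not abelian, it is not isomorphic to $S^1\times\mathbb R^2$, and Theorem \ref{T:split} applies.
\end{proof}

In particular, the two necessary conditions in Corollary \ref{C:qi} are not sufficient, even when taken together.

\end{document}
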